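\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newcommand{\HC}{\mathcal H_{\mathbb C}}
\newcommand{\HR}{\mathcal H_{\mathbb R}}
\newcommand{\m}{\mathfrak m}
\newcommand{\e}{\mathrm e}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Exp}{\operatorname{Exp}}

\begin{document}

\title{Projections in the Hilbert-Schmidt Cone:\\ a Direct Approach to Mostow's Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Larotonda's projection theorem for closed convex submanifolds $M$ of the cone $\Sigma$ of positive invertible unitized Hilbert-Schmidt operators. For a closed Lie triple system $\m$, the differential of $(x,v)\mapsto \e^{x/2}\e^v\e^{x/2}$ on $\m\times\m^\perp$ reduces to a triangular $2\times2$ operator matrix, which can be inverted and estimated by inspection. This one estimate gives the analytic isomorphism $NM\simeq\Sigma$ and shows that the resulting projection onto $M$ is the nearest point map and a contraction. The factorizations $\e^a=\e^x\e^v\e^x$ and $g=\e^x\e^vu$ follow. The minimality of geodesics and the convexity of $\exp(\m)$, which earlier proofs establish beforehand, come out as corollaries.
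\end{abstract}

\section{Introduction}

The purpose of this paper is to derive the splitting of a cone of positive operators along a convex submanifold from the computation of a single derivative. The cone is the set $\Sigma$ of positive invertible elements of the algebra $\HC$ of unitized Hilbert-Schmidt operators, with the invariant Riemannian metric given by the trace.

\smallskip

For matrices the splitting goes back to G.D. Mostow \cite{mostow}. H. Porta and L. Recht \cite{pr} obtained an analogue for conditional expectations of $C^*$-algebras, and the theorem for $\Sigma$ is due to G. Larotonda \cite{lar}. His proof starts from the curvature tensor and deduces the convexity of Jacobi fields and of the distance between geodesics. It then combines triangle comparison with the dilation of a tubular neighbourhood to show that the normal exponential map is injective, with open and closed range.

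The shortest earlier route that we know is the metric one, taken independently by A.B. Tumpach \cite{tum}; see also \cite{cl,tl}. There one first proves that geodesics are minimizing, that the law of cosines holds as an inequality, and that $\exp(\m)$ is convex and complete. A minimizing sequence then gives a nearest point, which is shown to be the foot of a perpendicular. The convexity of the distance between geodesics gives the continuity of the projection. This yields a homeomorphism. To obtain an analytic isomorphism, one must still prove that the differential of the normal exponential map is invertible.

Our observation is that this last step, carried out with an estimate, makes the preceding ones unnecessary. We use no curvature, comparison triangles, variation formulas or minimizing sequences. What remains of nonpositive curvature is the pair of scalar inequalities $t^{-1}\sinh t\ge1$ and $t\coth t\ge1$.

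\subsection{Main results}

The following two statements contain Theorems C and D of \cite{lar}, respectively. Here $\HR$ is the self-adjoint part of $\HC$, $\HC^\bullet$ is the invertible group and $\mathcal U(\HC)$ is the unitary group.

\medskip

{\bf Theorem A: }{\it Let $M\subset\Sigma$ be a closed, geodesically convex submanifold, with normal bundle $NM$. The map $E(q,y)=\Exp_q(y)$ is a real analytic diffeomorphism of $NM$ onto $\Sigma$. For $p\in\Sigma$, the base point $\Pi_M(p)$ of $E^{-1}(p)$ is the only point of $M$ at which a geodesic through $p$ meets $M$ orthogonally, and it is the only point of $M$ nearest to $p$. The projection $\Pi_M:\Sigma\to M$ is real analytic, and
$$
\dist(\Pi_M(p),\Pi_M(p'))\le\dist(p,p')\qquad\mbox{for all }p,p'\in\Sigma .
$$}

In the introduction of \cite{lar} the map $E$ is called a Riemannian isomorphism. No separate metric on $NM$ is defined there, and the precise statement, in Section 5 of that paper, is the one above.

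\medskip

{\bf Theorem B: }{\it A closed real subspace $\m\subset\HR$ is a Lie triple system if and only if $M=\exp(\m)$ is geodesically convex. In that case:
\begin{enumerate}
\item For each $a\in\HR$ there are unique $x\in\m$ and $v\in\m^\perp$ with $\e^a=\e^x\e^v\e^x$, and $2x$ is the only minimizer on $\m$ of $y\mapsto\|\ln(\e^{a/2}\e^{-y}\e^{a/2})\|_2$.
\item Multiplication is a real analytic diffeomorphism $M\times\exp(\m^\perp)\times\mathcal U(\HC)\to\HC^\bullet$.
\end{enumerate}}

Section \ref{back} fixes the notation, and Section \ref{core} contains the argument. In Section \ref{convex} we identify the convex submanifolds, and in Section \ref{proj} we read off both theorems.

\smallskip

The ingredients are classical. The operators $S_z$ and $T_z$ below occur in \cite{mostow}, where the second serves to prove the convexity of $\exp(\m)$. Formula (\ref{dphi}) is the operator form of the usual expression for Jacobi fields in a symmetric space, and the second half of (\ref{two}) is the Gauss lemma. Inverting a map by lifting rays is the method of Hadamard and L\'evy; see \cite{had,plastock}. In finite dimensions, R. Hermann \cite{hermann} showed that a normal exponential map without focal points is a covering; see \cite{scoffone} for a recent extension. Proposition \ref{triple} is well known, and our proof is a variant of the one by geodesic symmetries in \cite{al,tum}. The contribution here is to use the triangular form and the estimate of Lemma \ref{key} to prove the whole theorem in infinite dimensions.

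\section{Background and definitions}\label{back}

Let $H$ be a separable, infinite dimensional complex Hilbert space. The algebra $\HC$ consists of the operators $\lambda+h$ on $H$, with $\lambda\in\mathbb C$ and $h$ Hilbert-Schmidt. It is a Hilbert space with continuous multiplication for
$$
\langle\lambda+h,\mu+l\rangle=\lambda\overline\mu+4\,{\rm tr}(hl^*),
$$
and $\HR$ is a real Hilbert space. We write $\|\cdot\|_2$ for the norm. The cone $\Sigma$ is open in $\HR$, and its Riemannian metric is $\|y\|_p=\|p^{-1/2}yp^{-1/2}\|_2$. The distance $\dist(p,p')$ is the infimum of the lengths $L$ of the piecewise smooth curves from $p$ to $p'$. Submanifolds are nonempty and embedded.

If $g\in\HC^\bullet$, then $(gg^*)^{-1/2}g$ is unitary. Unitary conjugation preserves $\|\cdot\|_2$, so
\begin{equation}\label{inv}
\|gyg^*\|_{gg^*}=\|y\|_2\qquad(y\in\HR).
\end{equation}
It follows that the maps $I_g(p)=gpg^*$ are isometries of $\Sigma$.

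\medskip

For $z\in\HR$ put $D_zy=\frac12[z,y]$, so that $\e^{sD_z}y=\e^{sz/2}y\e^{-sz/2}$. By cyclicity of the trace, $D_z$ is a bounded self-adjoint operator on $\HC$. Using functional calculus, with the functions extended continuously at $0$, define
$$
S_z=\frac{\sinh D_z}{D_z},\qquad T_z=D_z\coth D_z,\qquad R_z=\frac{\cosh D_z-1}{D_z^2}.
$$
Then
\begin{equation}\label{pos}
S_z\ge1,\qquad T_z\ge1,\qquad D_zz=0,\qquad T_zz=z.
\end{equation}

\begin{defi}
A real subspace $\m\subset\HR$ is a \emph{Lie triple system} if $[[x,y],z]\in\m$ for all $x,y,z\in\m$. Its orthogonal complement in $\HR$ is denoted by $\m^\perp$.
\end{defi}

\begin{rem}\label{even}
The operators $S_z$, $S_z^{-1}$, $T_z$ and $R_z$ are real even functions of $D_z$, hence norm limits of real polynomials in $D_z^2$. They therefore preserve every closed Lie triple system that contains $z$. In particular they preserve $\HR$.
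\end{rem}

The usual formula $d\exp_z(y)=\int_0^1\e^{(1-s)z}y\e^{sz}ds$ gives, for $y,z\in\HR$,
\begin{align}
d\exp_z(y)&=\e^{z/2}\Big(\int_0^1\e^{(1-2s)D_z}y\,ds\Big)\e^{z/2}=\e^{z/2}(S_zy)\e^{z/2},\label{dexp}\\
\frac{d}{dt}\Big|_{t=0}\e^{(z+ty)/2}&=\frac12\e^{z/2}\int_0^1\e^{-sD_z}y\,ds=\frac12\e^{z/2}(S_zy-D_zR_zy).\label{dhalf}
\end{align}

We need two facts of calculus in Banach spaces \cite[Chapter X]{dieu}. A smooth (analytic) map whose differential at a point is invertible is a smooth (analytic) diffeomorphism near that point. A smooth ordinary differential equation has a unique maximal solution for each initial value, and this solution depends continuously on parameters.

\begin{rem}
The map $\exp:\HR\to\Sigma$ is an analytic diffeomorphism. Indeed, if $p=\lambda+h\in\Sigma$, then $\lambda$ lies in the spectrum of $p$, so $\lambda>0$. On the spectrum of $h$ we have $|\ln(\lambda+t)-\ln\lambda|\le C|t|$, so the unique self-adjoint logarithm of $p$ lies in $\HR$. Thus $\exp$ is bijective, and its differential is invertible by (\ref{pos}) and (\ref{dexp}).
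\end{rem}

\section{Local and global structure of the factorization}\label{core}

In this section $\m$ is any closed Lie triple system, $P$ is the orthogonal projection of $\HR$ onto $\m$, and $\Phi$ is the analytic map
$$
\Phi:\m\times\m^\perp\to\Sigma,\qquad\Phi(x,v)=\e^{x/2}\e^v\e^{x/2}.
$$

\subsection{The differential}

\begin{lema}\label{key}
At every point $(x,v)$, the differential $d\Phi_{(x,v)}:\m\times\m^\perp\to\HR$ is invertible. If $y=d\Phi_{(x,v)}(\xi,\eta)$ and $\rho>\|v\|_2$, then
\begin{equation}\label{est}
\|S_x\xi\|_2^2+\rho^{-2}\langle\eta,v\rangle^2\le\|y\|_{\Phi(x,v)}^2 .
\end{equation}
In particular $\|\xi\|_2\le\|y\|_{\Phi(x,v)}$.
\end{lema}

\begin{proof}
Put $g=\e^{x/2}\e^{v/2}$, so that $\Phi(x,v)=gg^*$. Let $a=S_x\xi$ and $k=D_xR_x\xi$. By Remark \ref{even}, $a\in\m$ and $k$ is a commutator of two elements of $\m$; in particular $k^*=-k$. By (\ref{dhalf}) and its adjoint, the derivative of $\e^{x/2}$ in the direction $\xi$ is $\frac12\e^{x/2}(a-k)=\frac12(a+k)\e^{x/2}$. The product rule and (\ref{dexp}) give
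\begin{align*}
g^{-1}y(g^*)^{-1}&=\tfrac12\e^{-D_v}(a-k)+S_v\eta+\tfrac12\e^{D_v}(a+k)\\
&=(\cosh D_v)a+S_v\eta+(\sinh D_v)k .
\end{align*}
Factoring out $S_v$, we obtain
\begin{equation}\label{dphi}
y=g(S_vw)g^*,\qquad\mbox{where }\ w=T_va+\eta+D_vk .
\end{equation}

The operator $D_vk=\frac12[v,k]$ is self-adjoint. It lies in $\m^\perp$, because for $z\in\m$ we have $[k,z]\in\m$, and so $\langle[v,k],z\rangle=\langle v,[k,z]\rangle=0$. With respect to $\m\oplus\m^\perp$, the bounded linear map $(\xi,\eta)\mapsto w$ therefore has the matrix
$$
\begin{pmatrix}(PT_v|_\m)(S_x|_\m)&0\\ *&1\end{pmatrix}.
$$
Both $PT_v|_\m$ and $S_x|_\m$ are self-adjoint operators $\ge1$ on the Hilbert space $\m$. Hence this matrix is invertible, and by (\ref{dphi}) so is $d\Phi_{(x,v)}$.

For the estimate, take the inner product of $w$ with $a$ and with $v$. By (\ref{pos}) and the self-adjointness of $T_v$ and $D_v$,
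\begin{equation}\label{two}
\langle w,a\rangle=\langle T_va,a\rangle\ge\|a\|_2^2,\qquad
\langle w,v\rangle=\langle a,v\rangle+\langle\eta,v\rangle=\langle\eta,v\rangle .
\end{equation}
Thus $\|a\|_2\le\|Pw\|_2$ and $|\langle\eta,v\rangle|\le\rho\,\|(1-P)w\|_2$, so the left side of (\ref{est}) is at most $\|w\|_2^2$. Finally $\|w\|_2\le\|S_vw\|_2=\|y\|_{gg^*}$ by (\ref{pos}), (\ref{inv}) and (\ref{dphi}). The last assertion follows from $S_x\ge1$.
\end{proof}

\subsection{The global inverse}

\begin{teo}\label{global}
The map $\Phi:\m\times\m^\perp\to\Sigma$ is an analytic diffeomorphism.
\end{teo}

\begin{proof}
By Lemma \ref{key}, $\Phi$ is a local analytic diffeomorphism, so it suffices to show that it is bijective. Given $y\in\HR$, let $\zeta(t)=(x(t),v(t))$, $0\le t<\tau$, be the maximal solution of
$$
\dot\zeta=(d\Phi_\zeta)^{-1}(y\e^{ty}),\qquad\zeta(0)=0 .
$$
Then $\Phi(\zeta(t))=\e^{ty}$, and the lemma gives $\|\dot x(t)\|_2\le\|y\e^{ty}\|_{\e^{ty}}=\|y\|_2$. If $\tau$ were finite, $x(t)$ would have a limit as $t\to\tau$, and so would
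$$
v(t)=\ln\big(\e^{-x(t)/2}\e^{ty}\e^{-x(t)/2}\big).
$$
The solution could then be continued past $\tau$. Hence $\tau=\infty$, and $\Psi(\e^y)=\zeta(1)$ defines a continuous map $\Psi:\Sigma\to\m\times\m^\perp$ with $\Phi\circ\Psi={\rm id}$.

The set of fixed points of $\Psi\circ\Phi$ is closed and contains $0$. It is also open. Indeed, let $\zeta_0$ be a fixed point and $U$ a neighbourhood of $\zeta_0$ on which $\Phi$ is injective. For $\zeta$ near $\zeta_0$, the points $\zeta$ and $\Psi(\Phi(\zeta))$ lie in $U$ and have the same image, so they coincide. Since $\m\times\m^\perp$ is connected, $\Psi\circ\Phi={\rm id}$.
\end{proof}

\subsection{The geodesic distance}

For $p=\Phi(x,v)$ put $\Pi(p)=\e^x$ and $r(p)=\|v\|_2$. Then $\Pi$ is an analytic retraction of $\Sigma$ onto $\exp(\m)$, and $r$ vanishes exactly on $\exp(\m)$.

\begin{teo}\label{pyth}
For all $p_0,p_1\in\Sigma$,
\begin{equation}\label{py}
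\dist(\Pi(p_0),\Pi(p_1))^2+\big(r(p_0)-r(p_1)\big)^2\le\dist(p_0,p_1)^2 .
\end{equation}
\end{teo}

\begin{proof}
By Theorem \ref{global}, a piecewise smooth curve from $p_0$ to $p_1$ has the form $\alpha(t)=\Phi(x(t),v(t))$, $0\le t\le1$, with $x$ and $v$ piecewise smooth. Put $\beta=\e^x$ and $\rho=(\|v\|_2^2+\varepsilon)^{1/2}$, where $\varepsilon>0$. Then $\|\dot\beta\|_\beta=\|S_x\dot x\|_2$ by (\ref{dexp}), and $\dot\rho=\rho^{-1}\langle\dot v,v\rangle$. By (\ref{est}) and the triangle inequality for integrals in $\mathbb R^2$,
$$
L(\alpha)\ge\int_0^1\big(\|\dot\beta\|_\beta^2+\dot\rho^2\big)^{1/2}dt\ge\big(L(\beta)^2+(\rho(1)-\rho(0))^2\big)^{1/2}.
$$
The curve $\beta$ joins $\Pi(p_0)$ to $\Pi(p_1)$. Let $\varepsilon\to0$ and take the infimum over $\alpha$.
\end{proof}

Geodesics have played no part so far. Their familiar description is the case $\m=0$.

\begin{coro}\label{geod}
For $g\in\HC^\bullet$ and $v\in\HR$ we have $\dist(gg^*,g\e^vg^*)=\|v\|_2$. The Riemannian exponential is given by
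\begin{equation}\label{Exp}
\Exp_p(p^{1/2}vp^{1/2})=p^{1/2}\e^vp^{1/2}.
\end{equation}
Hence each $\Exp_p$ is a diffeomorphism, and any two points are joined by exactly one geodesic, which is minimizing.
\end{coro}

\begin{proof}
With $\m=0$, inequality (\ref{py}) gives $\dist(1,\e^v)\ge\|v\|_2$. The curve $\e^{tv}$, $0\le t\le1$, has constant speed $\|v\|_2$. It is therefore a shortest curve of constant speed, hence a geodesic, and its initial velocity is $v$. Now apply the isometry $I_g$, with $g=p^{1/2}$ for (\ref{Exp}).
\end{proof}

\section{Convex submanifolds and Lie triple systems}\label{convex}

\begin{defi}
A subset of $\Sigma$ is \emph{geodesically convex}, or simply \emph{convex}, if it contains the geodesic segment between any two of its points.
\end{defi}

\begin{prop}\label{triple}
Let $M$ be a closed convex submanifold with $1\in M$. Then $\m=T_1M$ is a closed Lie triple system and $M=\exp(\m)$.
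\end{prop}

\begin{proof}
For $q\in M$, the submanifold $V=\Exp_q^{-1}(M)$ is star-shaped about $0$, so it is contained in its tangent space $T_0V=T_qM$. By the inverse function theorem for the inclusion $V\to T_qM$, it contains a neighbourhood of $0$ in $T_qM$. Thus a geodesic that is tangent to $M$ at some time lies in $M$ at all nearby times.

Suppose that a geodesic $\gamma:\mathbb R\to\Sigma$ lies in $M$ at two different times. Then $\gamma^{-1}(M)$ is a closed interval of positive length. At a finite endpoint $\gamma$ would be tangent to $M$, and so would stay in $M$ beyond it. Hence $\gamma(\mathbb R)\subset M$. Applied to $\gamma(t)=\e^{tx}$ with $x\in\m$, this gives $\exp(\m)\subset M$; the reverse inclusion is $V\subset T_1M$. Applied to $\gamma(t)=p^{1/2}(p^{-1/2}qp^{-1/2})^tp^{1/2}$, it gives $\gamma(-1)=pq^{-1}p\in M$ for all $p,q\in M$.

Consequently $\ln(\e^{x/2}\e^{sy}\e^{x/2})\in\m$ for $x,y\in\m$ and $s\in\mathbb R$. The tangent space $\m$ is closed, so differentiating at $s=0$ with (\ref{dexp}) gives $S_x^{-1}y\in\m$. Since
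$$
S_{tx}^{-1}y=y-\frac{t^2}{24}[x,[x,y]]+O(t^4),
$$
we get $[x,[x,y]]\in\m$. Modulo $\m$, the trilinear map $[x,[y,z]]$ on $\m^3$ thus vanishes when $x=y$ or $y=z$. It is therefore alternating, and so invariant under cyclic permutations. By the Jacobi identity it is zero modulo $\m$.
\end{proof}

The converse is Mostow's convexity theorem, which was extended to Hilbert-Schmidt operators by P. de la Harpe \cite{harpe}. We do not need it for the projection or the factorizations, but it is now immediate.

\begin{coro}\label{mostowconv}
If $\m$ is a closed Lie triple system, then $\exp(\m)$ is a closed convex submanifold.
\end{coro}

\begin{proof}
It is a closed submanifold because $\exp$ is a diffeomorphism. If $q_0,q_1\in\exp(\m)$ and $p\notin\exp(\m)$, then $r(p)>0$, and (\ref{py}) gives
$$
\dist(q_0,p)+\dist(p,q_1)>\dist(q_0,\Pi(p))+\dist(\Pi(p),q_1)\ge\dist(q_0,q_1).
$$
So $p$ is not on the geodesic segment from $q_0$ to $q_1$.
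\end{proof}

\section{The projection and the factorizations}\label{proj}

\begin{proof}[Proof of Theorem A]
The statement is invariant under the analytic isometries $I_g$, so we may assume that $1\in M$. By Proposition \ref{triple}, $M=\exp(\m)$ for a closed Lie triple system $\m$, and Section \ref{core} applies.

Let $x\in\m$. Since $S_x\m=\m$, formula (\ref{dexp}) gives $T_{\e^x}M=\e^{x/2}\m\,\e^{x/2}$. By (\ref{inv}), the normal space at $\e^x$ is $\e^{x/2}\m^\perp\e^{x/2}$. Hence the analytic diffeomorphism
$$
\Theta:\HR\times\HR\to T\Sigma,\qquad\Theta(x,v)=(\e^x,\e^{x/2}v\e^{x/2}),
$$
maps $\m\times\m^\perp$ onto $NM$. By (\ref{Exp}) we have $E\circ\Theta=\Phi$ on $\m\times\m^\perp$. Theorem \ref{global} now shows that $E$ is an analytic diffeomorphism and that $\Pi_M=\Pi$ is analytic. The bijectivity of $E$ is the assertion about orthogonal geodesics.

The map $\Pi_M$ is a contraction by (\ref{py}). If $p=\Phi(x,v)$, Corollary \ref{geod} with $g=\e^{x/2}$ gives $r(p)=\dist(p,\Pi_M(p))$. For $q\in M$, inequality (\ref{py}) therefore reads
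$$
\dist(\Pi_M(p),q)^2+\dist(p,\Pi_M(p))^2\le\dist(p,q)^2 .
$$
So $\Pi_M(p)$ is the only point of $M$ nearest to $p$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The set $\exp(\m)$ is a closed submanifold with tangent space $\m$ at $1$, so the equivalence follows from Proposition \ref{triple} and Corollary \ref{mostowconv}.

1. The equation is $\e^a=\Phi(2x,v)$, which has exactly one solution by Theorem \ref{global}. By Corollary \ref{geod}, $\|\ln(\e^{a/2}\e^{-y}\e^{a/2})\|_2=\dist(\e^a,\e^y)$. By Theorem A, this is minimal over $y\in\m$ exactly when $\e^y=\Pi_M(\e^a)=\e^{2x}$.

2. The group $\mathcal U(\HC)$ is an analytic submanifold of $\HC^\bullet$, being a fibre of the submersion $g\mapsto gg^*\in\Sigma$. For $g\in\HC^\bullet$, $x\in\m$ and $v\in\m^\perp$, the invertible operator $u=\e^{-v}\e^{-x}g$ is unitary if and only if $gg^*=\Phi(2x,2v)$. So $g=\e^x\e^vu$ has the unique solution
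$$
(x,v)=\tfrac12\Phi^{-1}(gg^*),\qquad u=\e^{-v}\e^{-x}g,
$$
which depends analytically on $g$.
\end{proof}

\begin{rem}
The factorizations in Sections 6 and 7 of \cite{lar} are instances of Theorem B. If $\m$ consists of the diagonal operators in $\HR$ for some orthonormal basis, then $\m^\perp$ consists of the self-adjoint Hilbert-Schmidt operators with zero diagonal. If $\m$ is spanned by $1$ and the self-adjoint operators supported on a finite dimensional subspace $F\subset H$, then $\m^\perp$ consists of the self-adjoint Hilbert-Schmidt operators whose compression to $F$ is zero, and part 2 becomes Theorem E of \cite{lar}.
\end{rem}

\end{document}
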